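\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newcommand{\fg}{\mathfrak g}\newcommand{\fp}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fso}{\mathfrak{so}}\newcommand{\rH}{\mathrm H}
\newcommand{\cC}{\mathcal C}\newcommand{\eps}{\varepsilon}
\newcommand{\sfa}{\mathsf a}\newcommand{\sfb}{\mathsf b}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\ch}{char}\DeclareMathOperator{\sgn}{sgn}

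\title[$\rho$-decomposition for arbitrary parabolics]{Kostant $\rho$-decomposition of homology\\ for arbitrary parabolic subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every parabolic subalgebra of every simple Lie algebra, we construct a torus on which the graded character of the nilradical homology of any finite-dimensional irreducible representation is exactly divisible by an explicit power $(1+t)^r$. Outside type A, with at most four exceptions, the homology splits into $2^r$ blocks of equal character. The exponent is optimal, even for Betti numbers, for all abelian nilradicals and all parabolics of types B and C. We also decide which abelian nilradicals admit such blocks, and which parabolics have a Weyl-type product formula for the total rank. This extends a theorem of Sam, VandeBogert and Weyman on four classical families.
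\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper studies the graded character $\sum_i \ch \rH_i(\fn_-;L_\lambda)\,t^i$ and its value at $t=1$. Here $\fp=\fl\oplus\fn$ is any proper parabolic subalgebra of a complex simple Lie algebra $\fg$, $\fn_-$ is the opposite nilradical, and $L_\lambda$ is the finite-dimensional irreducible module of highest weight $\lambda$. Two questions motivate us.
\begin{enumerate}
\item Sam, VandeBogert and Weyman \cite[Theorem 1.1]{SVW} generalized Kostant's $\rho$-decomposition \cite{Ko2} by proving divisibility, equidistribution and product formulas for four families of maximal parabolics in classical types. Which of these properties hold in general, and with which exponents?
\item If $\fn$ is abelian, the homology gives the Betti numbers of a finite length module over a polynomial ring. Their sum is at least $2^{\dim\fn}$ \cite{Wa}. Does it satisfy the stronger bound proposed by Charalambous, Evans and Miller \cite{CEM}? This was shown in \cite{SVW} for the families considered there, and by Zhou \cite{Zh} for $E_6$.
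\end{enumerate}
The three properties turn out to have different ranges of validity.
\begin{itemize}
\item Divisibility holds for every parabolic.
\item Equidistribution holds for nearly every parabolic outside type A, but it fails for $E_6$ and for most pairs $\fgl_n\times\fgl_k\subset\fgl_{n+k}$.
\item A partial factorization holds for all abelian nilradicals, but a complete one is rare.
\end{itemize}

\subsection{A $\rho$-Decomposition for Every Parabolic}

Table~\ref{tab} assigns a set $\Gamma$ of orthogonal roots to each abelian nilradical. For general $\fp$, the center of $\fn$ and its opposite generate a simple subalgebra in which that center is an abelian nilradical. We take the roots given by the table, pass to the part of the Dynkin diagram that commutes with this subalgebra, and repeat. We call the result the \emph{canonical nest}, and the entries of the table that occur its \emph{factors}. Other nests are allowed as well (Definition~\ref{def:nest}). Each nest yields a set $\Gamma$ of orthogonal roots.

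Call a factor \emph{obstructed} if it has type $E_6$, or type A with $k\ge2$ and $n-k\ge4$.

\begin{table}[h]
\centering
\begin{tabular}{c|c|c|c}
Type & minuscule coweight $\xi$ & $\Gamma$ & $r=|\Gamma|$\\ \hline
$A_{n+k-1}$, $k\le n$ & $(1^k,0^n)$ & $e_i-e_{k+i}$ for $i\le k$ & $k$\\
$B_m$ & $e_1$ & $e_1$ & $1$\\
$C_m$ & $(\frac12,\dots,\frac12)$ & all $e_{2i-1}+e_{2i}$, and $2e_m$ if $m$ is odd & $\lceil m/2\rceil$\\
$D_m$ & $(\frac12,\dots,\frac12)$ & all $e_{2i-1}+e_{2i}$ & $\lfloor m/2\rfloor$\\
$D_m$ & $e_1$ & $e_1+e_2,\ e_1-e_2$ & $2$\\
$E_6$ & $\omega_1^\vee$ & any two orthogonal roots of $\fn$ & $2$\\
$E_7$ & $\omega_7^\vee$ & any three orthogonal roots of $\fn$ & $3$
\end{tabular}
\smallskip
\caption{Abelian nilradicals, up to diagram automorphism.}\label{tab}
\end{table}

\begin{theorem}[Generalized $\rho$-decomposition]\label{thm:main}
Let $\fp$ be any proper parabolic subalgebra of $\fg$. Let $\Gamma$ come from a nest, put $r=|\Gamma|$, and restrict all characters to the common kernel $\fs$ of $\Gamma$ in the Cartan subalgebra.

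\smallskip\noindent{\bf (Divisibility)} For every $\lambda$, the graded character $\sum_i\ch\rH_i(\fn_-;L_\lambda)\,t^i$ is divisible by $(1+t)^r$ and not by $(1+t)^{r+1}$. In particular, the total character is $2^r$ times the character of an $\fs$-module.

\smallskip\noindent{\bf (Equidistribution)} If no factor is obstructed, the irreducible $\fl$-summands of $\rH_\bullet(\fn_-;L_\lambda)$ can be partitioned, independently of $\lambda$, into $2^r$ blocks of equal character. Outside type A, this applies to the canonical nest of every parabolic, except for two in $E_6$ and two in $E_8$. Conversely, if $\fn$ is an obstructed entry of Table~\ref{tab} and $\lambda$ avoids a certain hypersurface, there is no partition into $2^r$ blocks of equal dimension.

\smallskip\noindent{\bf (Product formula)} If $\fn$ is abelian and $\Psi$ is the set of roots whose coroots have even height, then
\[
\dim\rH_\bullet(\fn_-;L_\lambda)=Q(\lambda+\rho)\prod_{\beta\in\Psi^+}\ip{\lambda+\rho,\beta^\vee}
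\]
for a $W(\Psi)$-invariant polynomial $Q$. For arbitrary $\fp$, the total dimension is a constant times a product of factors $\ip{\lambda+\rho,\beta^\vee}$, with $\beta$ a root, in exactly these cases: $\fp$ is a Borel subalgebra; $\fl$ has type $\fgl_n\times\fgl_k$ in type A with $|n-k|\le1$; $\fl=\fgl_m$ in type $B_m$ or $C_m$; or $\fg$ has type $G_2$.
\end{theorem}

A character version of the product formula is given in Proposition~\ref{prop:charformula}. The exponent in Theorem~\ref{thm:main} is exact on $\fs$, but one might hope to increase it by shrinking the torus. Let $o(\fp)$ be the largest integer such that $(1+t)^{o(\fp)}$ divides $\sum_i\dim\rH_i(\fn_-;L_\lambda)\,t^i$ for all $\lambda$.

\begin{theorem}[Optimal exponents]\label{thm:opt}
\begin{enumerate}
\item If $\fn$ is abelian, then $o(\fp)$ is the number $r$ in Table~\ref{tab}.
\item In types B and C, if the general linear blocks of $\fl$ have sizes $n_1,\dots,n_d$, then $o(\fp)=\sum_a\lceil n_a/2\rceil$.
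\item In type A, if the block sizes form a unimodal sequence with decreasing rearrangement $n_{(1)}\ge n_{(2)}\ge\cdots$, then $o(\fp)=n_{(2)}+n_{(4)}+\cdots$.
\item In type D, if $\fl=\fgl_k\times\fso_{2l}$ with $l\ge2$, then $o(\fp)=(k+3)/2$ when $k$ is odd and $k<2l$, and $o(\fp)=\lfloor k/2\rfloor$ otherwise.
\end{enumerate}
In cases (1)--(3) some nest has $r=o(\fp)$.
\end{theorem}

This covers every maximal parabolic of classical type. We do not determine $o(\fp)$ in the cases not listed, and (4) shows that it can exceed the exponent of every nest. We also leave open the existence of blocks when $\fn$ is nonabelian and the nest has an obstructed factor.

\begin{corollary}\label{cor}
If $\fn$ is abelian, $\fg\ne\mathfrak{sl}_2$ and $\lambda\neq0$, then $\dim\rH_\bullet(\fn_-;L_\lambda)\ge 2^{\dim\fn}+2^{\dim\fn-1}$.
\end{corollary}

Theorem~\ref{thm:main} also improves on \cite{SVW} for the families treated there. For $\fl=\fgl_{2n+1}$ in types B and C it gives $(1+t)^{n+1}$ and $2^{n+1}$ blocks, on the same torus, in place of $(1+t)^n$ and $2^n$. In type D it applies to each irreducible $\fso_{2m}$-module, with no need to pass to the Pin group. For $\fgl_n\times\fgl_k$, divisibility by $(1+t)^k$ is proved in \cite[\S3]{SVW}, where finer partitions are asked for. We find that $2^k$ equal blocks exist for all $\lambda$ exactly when $k=1$ or $n-k\le3$. The type D product formula of \cite{SVW} concerns Pin modules and has factors that are not coroots, so it is consistent with our list.

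The idea of restricting to a smaller torus comes from \cite{SVW}, and our cancellation over commuting reflections abstracts the row operations used there. For a Borel subalgebra the canonical nest is Kostant's cascade \cite{Ko3}. The sets in Table~\ref{tab} are modeled on Harish-Chandra's strongly orthogonal roots \cite{HC}, and cubes spanned by orthogonal roots are familiar from the work of Enright and Shelton \cite{ES}. The parity of heights plays a related role in \cite{NPP,St}.

\subsection{Organization}
Part~\ref{part1} studies alternating sums over the Weyl group. Part~\ref{part2} identifies them with characters of homology, deduces the results above, and gives examples.

\part{Combinatorial Aspects}\label{part1}

\section{Preliminaries}

\subsection{Fixed notation}
Let $\Phi$ be an irreducible root system in a Euclidean space, with simple roots $\Pi$ and Weyl group $W$. We number nodes as in \cite{Bo} and use \cite{Hu} for standard facts on reflection groups. Fix a nonempty set $\Sigma\subseteq\Pi$ of \emph{crossed} nodes, and let $\xi$ be the sum of the corresponding fundamental coweights. The \emph{degree} of a root $\alpha$ is $\ip{\alpha,\xi}$, and $\phi(\alpha)\in\{0,\pm1\}$ is the sign of the degree. Write $\Phi_0$ and $\Phi_{>0}$ for the roots of zero and positive degree, and $W_0=W(\Phi_0)$. Put
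\[
\ell_\fp(w)=\#\{\alpha\in\Phi_{>0}\mid\ip{w\rho,\alpha}<0\},\qquad
\eps(w)=\sgn(w)(-1)^{\ell_\fp(w)}=\prod_{\alpha\in\Phi_0^+}\sgn\ip{w\rho,\alpha}.
\]
The function $\ell_\fp$ is constant on cosets $W_0w$. It equals the length on the set $W^\fp$ of those $v$ with $v^{-1}\Phi_0^+\subseteq\Phi^+$. Also
\begin{equation}\label{eq:signs}
|\Phi_{>0}|-2\ell_\fp(w)=\sum_{\alpha\in\Phi_{>0}}\sgn\ip{w\rho,\alpha}=\sum_{\alpha\in w\Phi^+}\phi(\alpha).
\end{equation}
Throughout, $q=-t$ and $\pi(\mu)=\prod_{\alpha\in\Phi_0^+}\ip{\mu,\alpha^\vee}$. We study
\begin{align*}
N_\mu(t)&=\sum_{w\in W}\sgn(w)\,q^{\ell_\fp(w)}e^{w\mu},\\
b_\mu(t)&=\sum_{v\in W^\fp}t^{\ell(v)}\frac{\pi(v\mu)}{\pi(\rho)}
=\frac1{|W_0|\pi(\rho)}\sum_{w\in W}\sgn(w)\,q^{\ell_\fp(w)}\pi(w\mu).
\end{align*}
In $N_\mu$ the vector $\mu$ is regular dominant. We regard $b_\mu(t)$ as a polynomial in $\mu$ and $t$. The word \emph{order} means order of vanishing at $t=-1$.

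Replacing $\Phi$ by $\Phi^\vee$ preserves $\ell_\fp$ and $N_\mu$, and multiplies $b_\mu$ by a constant. We may therefore work in either system. For the canonical nest in type B we always use the dual system.

\subsection{Cubes}\label{sec:cubes}
In this subsection all degrees lie in $\{0,\pm1\}$, so we are in Table~\ref{tab}. In types $E_6$ and $E_7$ the required sets $\Gamma$ exist because the Hermitian symmetric spaces have ranks $2$ and $3$ \cite{HC}. The roots in $\Gamma$ are orthogonal and have degree $1$. Moreover:
\begin{enumerate}
\item[(G1)] the only roots in the span of $\Gamma$ are $\pm\Gamma$;
\item[(G2)] $\xi$ is the only $\eta\in W\xi$ with $\ip{\gamma,\eta}=1$ for all $\gamma\in\Gamma$.
\end{enumerate}
Both are clear in the classical types. In type E, let roots have squared length $2$. A further root in the span would be a half-sum of four orthogonal roots, which proves (G1). An $\eta$ as in (G2) projects to $\frac12\sum\gamma$ on the span of $\Gamma$. In $E_7$ we have $|\eta|^2=3/2$, so $\eta=\frac12\sum\gamma$. In $E_6$ we have $|\eta|^2=4/3$, so two such $\eta$ have squared distance at most $4/3$. They differ by an element of the root lattice, so they coincide.

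Identify $W_0\backslash W$ with $W\xi$ by $w\mapsto\eta=w^{-1}\xi$. Since $\rho-w\rho$ is the sum of the positive roots that pair negatively with $w\rho$,
\begin{equation}\label{eq:linear}
\ell_\fp(w)=\ip{\rho-w\rho,\xi}=\ip{\rho,\xi-\eta}=:\ell(\eta).
\end{equation}
Put $\chi(\eta)=(-1)^{\ell(\eta)}$. Put $p_\eta(\mu)=\pi(v\mu)/\pi(\rho)$, where $v\in W^\fp$ corresponds to $\eta$.

A \emph{cube} is a translate $\cC=(\eta;\beta_1,\dots,\beta_r)=w^{-1}(\xi;\Gamma)$, for any $\Gamma$ allowed by the table. Its \emph{vertices} are $\eta_I=\eta-\sum_{i\in I}\beta_i^\vee$ for $I\subseteq\{1,\dots,r\}$. For a function $F$ on $W\xi$, set
\[
\partial_\cC F=\sum_I(-1)^{|I|}F(\eta_I).
\]

\begin{lemma}\label{lem:cube}
On the subspace orthogonal to $\beta_1,\dots,\beta_r$, the polynomial $\sum_{\eta'}F(\eta')\chi(\eta')p_{\eta'}$ restricts to $(\partial_\cC F)\,\chi(\eta)p_\eta$, and $p_\eta$ is not identically zero there.
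\end{lemma}

\begin{proof}
We have $\chi(\eta')p_{\eta'}(\mu)=\sgn(w')\pi(w'\mu)/\pi(\rho)$ for any $w'$ with $w'^{-1}\xi=\eta'$. This vanishes on the subspace if $\eta'$ is orthogonal to some $\beta_i$. Otherwise $\eta'$ is a vertex $\eta_I$, by (G2), and we may take $w'=w\prod_{i\in I}s_{\beta_i}$. These reflections fix the subspace, so they contribute only the sign $(-1)^{|I|}$. The last claim follows from (G1).
\end{proof}

Let $\Psi_{\rm ev}$ be the set of roots $\beta$ with $\ip{\rho,\beta^\vee}$ even. By \eqref{eq:linear}, $\chi$ is $W(\Psi_{\rm ev})$-invariant. The number of coroots of height $j>0$ is the number of exponents $m_i\ge j$, so
\begin{equation}\label{eq:even}
|\Psi_{\rm ev}^+|=\sum_i\lfloor m_i/2\rfloor.
\end{equation}
This equals $16$ for $E_6$ and $28$ for $E_7$. In these types $\Psi_{\rm ev}$ is the root system of the fixed points of an inner involution, so it has type $A_5\times A_1$ and $A_7$ respectively.

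\section{Divisibility}

\subsection{Setup}
Call $J\subseteq\Pi$ \emph{saturated} if it is connected, it contains a crossed node, and all its neighbors in $\Pi\setminus J$ are crossed. Let $\Phi_J$ be the subsystem it spans, $\theta_J$ the highest root of $\Phi_J$, and $d_J>0$ the degree of $\theta_J$. The roots of $\Phi_J$ with degree in $\{0,\pm d_J\}$ form a root system. Let $K_J$ be its irreducible component containing $\theta_J$. The projection $\xi_J$ of $\xi/d_J$ to the span of $K_J$ is a minuscule coweight, so Table~\ref{tab} provides a set $\Gamma_J\subset K_J$ of roots of degree $d_J$.

\begin{definition}\label{def:nest}
A \emph{nest} is a nonempty family of saturated sets such that any two distinct members are either orthogonal, or can be named $J,J'$ so that $J'\subset J$ and $J'\perp K_J$. Its \emph{factors} are the pairs $(K_J,\xi_J)$. We put $\Gamma=\bigcup_J\Gamma_J$ and $r=|\Gamma|$, and let $W_\Gamma\cong(\mathbb Z/2)^r$ be the group generated by the $s_\gamma$, $\gamma\in\Gamma$.
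\end{definition}

The factors of a nest are mutually orthogonal.

\begin{lemma}\label{lem:sat}
Let $J$ be saturated.
\begin{enumerate}
\item Every root of $\Phi_0$ lies in $K_J$ or is orthogonal to $K_J$.
\item For $\gamma\in\Gamma_J$ and $\alpha\in\Phi$,
\[
\phi(\alpha)-\phi(s_\gamma\alpha)=m_J(\alpha)\ip{\alpha,\gamma^\vee},
\]
where $m_J$ equals $1$ on $K_J$, equals $2$ on $\Phi_J\setminus K_J$, and equals $0$ outside $\Phi_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The support of $\alpha\in\Phi_0$ is connected and contains no neighbor of $J$. So it is either orthogonal to $J$ or contained in $J$. In the second case $\alpha$ belongs to the root system of which $K_J$ is a component.

(2) Suppose $\alpha\notin\Phi_J$. If its support contains a crossed node outside $J$, then $s_\gamma$ preserves that coefficient, so $\phi(s_\gamma\alpha)=\phi(\alpha)$. If not, the support contains no neighbor of $J$, so $\alpha\perp J$.

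Now let $\alpha\in\Phi_J$ and $d=d_J$. The degrees of $\alpha$ and $s_\gamma\alpha$ lie in $[-d,d]$ and differ by $d\ip{\alpha,\gamma^\vee}$. Suppose they are not divisible by $d$. Their residue class then meets $[-d,d]$ in just two integers $j-d<0<j$, on which the sign function is affine with slope $2/d$. This gives the coefficient $2$. On $\{-d,0,d\}$ the sign function has slope $1/d$. This gives the coefficient $1$, and in this case $\ip{\alpha,\gamma^\vee}=0$ unless $\alpha\in K_J$.
\end{proof}

The \emph{children} of a saturated set $J$ are those components of $\{\alpha\in J\mid\alpha\perp K_J\}$ that contain a crossed node. A child $J'$ is saturated. Indeed, an uncrossed neighbor of $J'$ would lie in $J$ and not be orthogonal to $K_J$. By Lemma~\ref{lem:sat}(1) it would then lie in $K_J$, and so be orthogonal to $J'$, which is absurd. Hence $\Pi$ and all its descendants form a nest. This is the \emph{canonical nest}.

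\begin{example}\label{ex:nests}
In type $C_m$, with general linear blocks $n_1,\dots,n_d$, the canonical nest has factors $C_{n_1},\dots,C_{n_d}$. Thus $r=\sum\lceil n_a/2\rceil$.

In type A, two blocks $a<b$ determine the saturated set $J$ spanning the blocks $a,\dots,b$, and $|\Gamma_J|=\min(n_a,n_b)$. Every noncrossing partial matching of the blocks gives a nest.
\end{example}

\subsection{The main identity}
Fix a nest, and put $h_\gamma(w)=\ell_\fp(s_\gamma w)-\ell_\fp(w)$.

\begin{proposition}\label{prop:div}
The span of $\Gamma$ contains no root of $\Phi_0$. For every $w\in W$,
\begin{equation}\label{eq:coset}
\sum_{g\in W_\Gamma}\sgn(g)\,q^{\ell_\fp(gw)}=q^{\ell_\fp(w)}\prod_{\gamma\in\Gamma}\bigl(1-q^{h_\gamma(w)}\bigr).
\end{equation}
The restriction of $N_\mu(t)$ to $\fs=\Gamma^\perp$ has order exactly $r$.
\end{proposition}

\begin{proof}
A root of $\Phi_0$ in the span of $\Gamma$ is not orthogonal to some $K_J$. It therefore lies in $K_J$, and hence in the span of $\Gamma_J$. This contradicts (G1).

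For \eqref{eq:coset} it suffices to show $h_\gamma(s_{\gamma'}w)=h_\gamma(w)$ for distinct $\gamma\in\Gamma_J$ and $\gamma'\in\Gamma_{J'}$. This condition is symmetric in $\gamma$ and $\gamma'$, so we may assume $J'\subseteq J$ or $J'\perp J$. By \eqref{eq:signs} and Lemma~\ref{lem:sat}(2),
\[
2h_\gamma(w)=\sum_{\alpha\in w\Phi^+}m_J(\alpha)\ip{\alpha,\gamma^\vee}.
\]
The reflection $s_{\gamma'}$ fixes $\gamma$ and preserves both $\Phi_J$ and $K_J$. So replacing $w$ by $s_{\gamma'}w$ does not change the sum.

On $\fs$ we have $e^{gw\mu}=e^{w\mu}$ for $g\in W_\Gamma$. Thus \eqref{eq:coset} shows that the order is at least $r$.

For the reverse inequality, let $M$ be the set of roots in the span of $\Gamma$. It has rank $r$, and $M\cap\Phi_{>0}$ is a positive system for it. Choose a real $z\in\fs$ orthogonal to no root outside $M$. The quantity $\ip{w\mu,z}$ is maximal exactly when $w\mu$ is positive on all the roots that are positive on $z$. These $w$ form one coset $W(M)w_1$, and we choose $w_1$ so that $w_1\mu$ is dominant for $M$. Then $\ell_\fp(uw_1)=\ell_\fp(w_1)+\ell_M(u)$ for $u\in W(M)$. The coefficient of $e^{w_1\mu}|_\fs$ is therefore
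\[
\pm t^{\ell_\fp(w_1)}\sum_{u\in W(M)}t^{\ell_M(u)}=\pm t^{\ell_\fp(w_1)}\prod_{i=1}^r(1+t+\dots+t^{d_i-1}),
\]
where the $d_i$ are the degrees of $W(M)$. Each factor has order at most one.
\end{proof}

\subsection{Optimal exponents}
We first need a lemma on words. On the rational span of the words in two letters $\sfa,\sfb$, define
\begin{align*}
A_\kappa(\omega_1\cdots\omega_s)&=\sum_{i=0}^s(-1)^i\bigl(\kappa+2(s-i)\bigr)\,\omega_1\cdots\omega_i\,\sfa\,\omega_{i+1}\cdots\omega_s,\\
B(\omega_1\cdots\omega_s)&=\sum_{i=0}^s(-1)^i\,\omega_1\cdots\omega_i\,\sfb\,\omega_{i+1}\cdots\omega_s,
\end{align*}
and $T_\kappa=\frac12(BA_\kappa-A_\kappa B)$. Both $BA_\kappa$ and $-A_\kappa B$ insert the two letters in all possible ways, with the same signs. Their weights differ only when $\sfb$ is placed after $\sfa$, in which case the second is larger by $2$. So in $T_\kappa$ the weight is $\kappa$, plus twice the number of old letters after the new $\sfa$, plus $1$ if the new $\sfb$ is after the new $\sfa$.

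\begin{lemma}\label{lem:words}
The operator $A_\kappa$ is injective for $\kappa>0$, and $T_\kappa$ is injective for all $\kappa$.
\end{lemma}

\begin{proof}
Order words lexicographically with $\sfa<\sfb$. Let $f\ne0$ be a combination of words of length $s$, and let $\omega$ be its smallest word, beginning with exactly $c$ letters $\sfa$. Deleting an $\sfa$ from $\sfa\omega$ gives $\omega$ or a smaller word. So the coefficient of $\sfa\omega$ in $A_\kappa f$ is that of $\omega$ in $f$ times $\sum_{i=0}^c(-1)^i(\kappa+2(s-i))$. This sum is positive when $\kappa>0$.

Let $*$ be the shuffle product with signs, both letters being odd. Then $Bf=\sfb*f$, so $B^2=0$. The comparison of weights above shows that $Y=A_\kappa B+BA_\kappa$ is given by $Yf=2\,(\sfa\sfb)*f$. Let $\partial_{\sfa}$ delete an initial $\sfa$ and kill all other words, and define $\partial_{\sfb}$ likewise. These are odd derivations of $*$. So $\partial=\partial_{\sfa}\partial_{\sfb}+\partial_{\sfb}\partial_{\sfa}$ is an even derivation with $\partial(\sfa\sfb)=1$, and $\partial Y-Y\partial=2$. If $\partial^jf\ne0=\partial^{j+1}f$, then $\partial^{j+1}Yf=2(j+1)\partial^jf\ne0$. Hence $Y$ is injective.

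Suppose $T_\kappa f=0$. Applying $B$ gives $0=BA_\kappa Bf=YBf$, so $Bf=0$. Then $BA_\kappa f=2T_\kappa f=0$, so $Yf=0$ and $f=0$.
\end{proof}

\begin{proposition}\label{prop:opt}
In each case of Theorem~\ref{thm:opt}, the order of $b_\mu(t)$ is the number stated there.
\end{proposition}

\begin{proof}
We use that the order of $b_\mu$ is at least $r$ for any nest. This follows from Proposition~\ref{prop:div} by specializing characters to dimensions; see \S\ref{sec:kostant}.

{\bf Proof of (1):} We have $b_\mu(t)=\sum_\eta q^{\ell(\eta)}\chi(\eta)p_\eta(\mu)$. By Lemma~\ref{lem:cube}, on $\Gamma^\perp$ this restricts to $p_\xi\prod_{\gamma}(1-q^{\ip{\rho,\gamma^\vee}})$, which has order $r$.

\smallskip
For the other parts, write $\mu=(x_1,\dots,x_m)$ and $w\mu=(\epsilon_px_{\sigma(p)})_p$, with $\sigma$ a permutation and $\epsilon_p$ signs. Call the indices $p$ \emph{slots}. They are divided into general linear blocks of sizes $n_1,\dots,n_d$, followed outside type A by a \emph{last block} of size $l\ge0$. Assign exponents $e(p)$ as follows: $0,1,\dots,n_a-1$ on block $a$; and on the last block, $1,3,\dots,2l-1$ in types B and C, or $0,2,\dots,2l-2$ in type D. Up to a constant, $\pi(y)$ is the antisymmetrization of $\prod y_p^{e(p)}$ within blocks. So, up to a constant,
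\[
b_\mu(t)=\sum_w\sgn(w)\,q^{\ell_\fp(w)}\prod_p(\epsilon_px_{\sigma(p)})^{e(p)}.
\]

{\bf Proof of (3):} Here $\ell_\fp$ counts the inversions of $\sigma$ between different blocks. The exponent $j$ occurs in $k_j=\#\{a\mid n_a>j\}$ slots, all in different blocks. So the monomial with weakly decreasing exponents has coefficient $\pm t^c\prod_j\sum_{\tau\in S_{k_j}}t^{\ell(\tau)}$ for some $c$. This has order $\sum_j\lfloor k_j/2\rfloor=n_{(2)}+n_{(4)}+\cdots$.

By unimodality we can list the blocks by decreasing size so that every initial segment of the list is an interval. Match the first with the second, the third with the fourth, and so on. This matching is noncrossing, so by Example~\ref{ex:nests} it gives a nest attaining the bound.

{\bf Proof of (2):} Say that $p'$ is \emph{after} $p$ if $\sigma(p')>\sigma(p)$. Put $c_p=0$ on the last block. For $p$ in a general linear block, put
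\begin{equation}\label{eq:cp}
c_p=1+\#\{\text{slots after $p$ in its block}\}+2\,\#\{\text{slots after $p$ in later blocks}\}.
\end{equation}
Consider the middle sum in \eqref{eq:signs}. The root proportional to $e_p$ contributes $\epsilon_p$. A root $e_p+e_{p'}$ within a general linear block contributes $\epsilon_p$ if $p'$ is after $p$. For $p'$ in a later block, the pair $e_p\pm e_{p'}$ contributes $2\epsilon_p$ if $p'$ is after $p$, and $0$ otherwise. Therefore
\begin{equation}\label{eq:BC}
|\Phi_{>0}|-2\ell_\fp(w)=\sum_p\epsilon_pc_p.
\end{equation}
Put $q=e^{-2h}$ and sum over the signs, using $\sgn(w)=\sgn(\sigma)\prod\epsilon_p$. Call $p$ \emph{active} if $e(p)$ is even. Up to a factor that is nonzero at $h=0$, we get
\begin{equation}\label{eq:sinh}
\sum_\sigma\sgn(\sigma)\prod_{p\text{ active}}\sinh(hc_p)\prod_{p\text{ inactive}}\cosh(hc_p)\prod_px_{\sigma(p)}^{e(p)}.
\end{equation}
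There are $\sum\lceil n_a/2\rceil$ active slots, so the order is at least this number.

Let $G_j$ be the set of slots with exponent $2j$ or $2j+1$. Divide $\{1,\dots,m\}$ into intervals $I_j$ with $|I_j|=|G_j|$. Keep only the monomials in which the variables indexed by $I_j$ have exponents $2j$ or $2j+1$, for every $j$. These come exactly from the $\sigma$ with $\sigma(G_j)=I_j$ for all $j$. For such $\sigma$ and $p\in G_j$, the slots outside $G_j$ contribute a constant to $c_p$. Hence this part of \eqref{eq:sinh} is, up to sign, a product of sums $F_j$ in disjoint sets of variables.

Encode the monomials of $F_j$ as words, writing $\sfa$ for the active exponent and $\sfb$ for the inactive one. A general linear block meets $G_j$ in no slot, in one active slot, or in one slot of each kind. The last block meets $G_j$ in at most one slot, which is inactive. Build $\sigma|_{G_j}$ by inserting the slots block by block, starting from the last block. If $G_j$ has $r_j$ active slots, the coefficient of $h^{r_j}$ in $F_j$ is then, up to sign, the image of the empty word or of $\sfb$ under a product of operators $A_\kappa$ and $T_\kappa$ with $\kappa\ge1$. By Lemma~\ref{lem:words} it is nonzero. So the order is exactly $\sum r_j=\sum\lceil n_a/2\rceil$. The canonical nest attains it by Example~\ref{ex:nests}.

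{\bf Proof of (4):} Formula \eqref{eq:BC} holds in type D once the term $1$ is dropped from \eqref{eq:cp}. Changing a sign in the last block affects nothing, so we may sum over all signs. Since now $\sgn(w)=\sgn(\sigma)$, we obtain \eqref{eq:sinh} with the odd exponents active. There are $s=\lfloor k/2\rfloor$ active slots, and \eqref{eq:sinh} is $h^s$ times an even function of $h$.

Form the $F_j$ as before. For $j<s$ the coefficient of $h$ in $F_j$ is $\pm T_\kappa$ applied to the empty word or to $\sfb$, so $F_j$ has order $1$. For $j\ge s$ the set $G_j$ has at most one slot and $F_j$ has order $0$, unless $j=s$, $k$ is odd and $l>s$. This proves the claim outside that case.

In the remaining case, $F_s$ is a monomial times $\pm(\cosh h(\kappa+2)-\cosh h\kappa)$ with $\kappa\ge0$. This has order $2$, so the total order is at most $s+2$. It remains to see that the coefficient of $h^s$ in \eqref{eq:sinh} vanishes. The exponents $0,2,\dots,2s$ each occur twice and the others occur once. So the $\sigma$ giving a fixed monomial differ by $s+1$ independent swaps. For active $p$, the number $c_p$ is a sum of terms that each depend on at most one swap. A product of $s$ such numbers has no term depending on all the swaps, so its alternating sum is zero.
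\end{proof}

\section{Equidistribution}

\subsection{Setup}
In the setting of \S\ref{sec:cubes}, call a partition of $W\xi$ into $2^r$ classes \emph{balanced} if, for every cube $\cC$, the number $\partial_\cC(\chi1_B)$ is the same for all classes $B$. By Lemma~\ref{lem:cube}, a partition for which the polynomials $\sum_{\eta\in B}p_\eta$ all agree is balanced.

Call a cube \emph{odd} if all $\ip{\rho,\beta_i^\vee}$ are odd. For an odd cube, $\chi(\eta)\partial_\cC(\chi1_B)$ counts the vertices in $B$. Hence each class of a balanced partition contains exactly one vertex of each odd cube.

\begin{proposition}\label{prop:blocks}
Suppose every factor of a nest has a balanced partition. Then $W_0\backslash W$ has a partition into $2^r$ blocks $B$ such that, for every $\mu$, the sums $\sum_{W_0w\in B}\eps(w)e^{w\mu}$, taken over all such $w\in W$, agree on $\fs$.
\end{proposition}

\begin{proof}
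For $w\in W$, let $y_J(w)\in W(K_J)$ be the element for which $y_J(w)^{-1}w\rho$ is dominant for $K_J$. Since the factors are orthogonal, $y_J(gw)=g_Jy_J(w)$ for $g=\prod g_J\in\prod W(K_J)$. Put $\eta_J(w)=y_J(w)^{-1}\xi_J$. By Lemma~\ref{lem:sat}(1), $\eta_J(w)$ depends only on $W_0w$, and
\[
\eps(w)=\eps'(w)\prod_J\sgn(y_J(w))\,\chi_J(\eta_J(w)).
\]
Here $\eps'$ is the product of signs over the roots of $\Phi_0^+$ orthogonal to all factors, so it is constant on each coset $W_\Gamma w$.

Given a class $B_J$ for each $J$, let $B$ consist of the cosets with $\eta_J(w)\in B_J$ for all $J$. The sum of $\eps1_B$ over $W_\Gamma w$ is
\[
\eps'(w)\prod_J\sgn(y_J(w))\,\partial_{\cC_J}(\chi_J1_{B_J}),\qquad\cC_J=y_J(w)^{-1}(\xi_J;\Gamma_J).
\]
This does not depend on $B$, and $e^{w\mu}|_\fs$ is constant on $W_\Gamma w$.
\end{proof}

\subsection{Existence}

\begin{proposition}\label{prop:exist}
Every unobstructed entry of Table~\ref{tab} has a balanced partition.
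\end{proposition}

\begin{proof}
Given weights $\nu_1,\dots,\nu_r$, sort the $\eta$ by the parities of the integers $\ip{\nu_j,\xi-\eta}$. Each $1_B$ is $2^{-r}$ times a signed sum of the functions $(-1)^{\ip{\nu,\xi-\eta}}$. Here $\nu$ runs over the sums of subsets of the $\nu_j$, and the empty sum has sign $+$. After multiplying such a function by $\chi$, applying $\partial_\cC$ gives $\pm\prod_i(1-(-1)^{\ip{\rho+\nu,\beta_i^\vee}})$. So the partition is balanced provided that
\[
\text{for every nonempty sum $\nu$ and every cube, some $\ip{\rho+\nu,\beta_i^\vee}$ is even.}
\]
If $r=1$, take $\nu_1=\rho$.

In type A, and in types $C_m$ and $D_m$ with $\xi=(\frac12,\dots,\frac12)$, the $\beta_i$ have disjoint supports. It is then enough that $\rho+\nu$ be an integer vector with fewer than $r$ odd coordinates. In types C and D, $\rho$ has exactly $r$ odd coordinates, and we take the corresponding unit vectors as the $\nu_j$. In type A, add a constant vector to $\rho$ so that its odd coordinates are those in the even positions. If $n-k\le1$ there are $k$ of these, and we again take the unit vectors. If $n-k\in\{2,3\}$ there are $k+1$ of them, and we take $\nu_j=e_{2j}+e_{2k+2}$ for $j\le k$.

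For $D_m$ with $\xi=e_1$, take $\nu_1=\rho$ and $\nu_2=(\frac12,\dots,\frac12)$. The case $\nu=\nu_1$ is clear. In the other two cases $\rho+\nu$ has half-integer coordinates, so its pairings with $e_a+e_b$ and $e_a-e_b$ have opposite parities.

For $E_7$, use coordinates for $\Psi_{\rm ev}=A_7$, so that $W\xi=\{\pm(e_i+e_j)\mid1\le i<j\le8\}$. The function $\chi$ is constant on the vectors $e_i+e_j$. Also $\chi(-\eta)=-\chi(\eta)$, because $\ip{2\rho,\xi}=27$. For $i<j$, put $e_i+e_j$ in $B_i$ and $-(e_i+e_j)$ in $B_j$. The odd part of $\chi(1_{B_a}-1_{B_{a'}})$ is then the linear function $\pm\frac12\ip{e_a-e_{a'},\eta}$. Every cube has vertices $\frac12(\pm\beta_1\pm\beta_2\pm\beta_3)$, so $\partial_\cC$ kills both even functions and linear functions.
\end{proof}

\begin{lemma}\label{lem:four}
Outside type A, the canonical nest has an obstructed factor only for $E_6$ with $\Sigma=\{1\}$ or $\{6\}$, and for $E_8$ with $\Sigma=\{1,7\}$ or $\{6,7\}$.
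\end{lemma}

\begin{proof}
The uncrossed nodes of $J$ together with $-\theta_J$ form a base for the roots of $\Phi_J$ of degree $0,\pm d_J$. So the diagram of $K_J$ is the component of the affine node in the extended diagram of $J$ with its crossed nodes deleted, and the affine node is the marked one.

If $J$ is not of type A, the affine node is a leaf. Then $K_J$ can have type A only with $k=1$. It has type $E_6$ only if $J=E_6$ and the sole crossed node of $J$ is $1$ or $6$. If $J$ has type A, an obstructed factor requires rank at least $7$.

In types B, C and D, a descendant of $\Pi$ is a single node or a terminal segment of the diagram, so it has type A only in rank at most $3$. In $E_8$ the descendants lie in $E_7$, in $E_7$ they lie in $D_6$, and in the other exceptional types they have rank at most $5$. So no descendant has type A and rank at least $7$. A descendant of type $E_6$ arises only in $E_8$, with node $7$ crossed and node $8$ uncrossed.
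\end{proof}

\subsection{Obstructions}

\begin{proposition}\label{prop:obst}
No obstructed entry of Table~\ref{tab} has a balanced partition.
\end{proposition}

\begin{proof}
Suppose that one exists.

{\bf Type $E_6$.} Use coordinates for $\Psi_{\rm ev}=A_5\times A_1$, with $\sum_{i=1}^6e_i=0$ and with $\pm2\delta$ the roots of $A_1$. The $27$ elements of $W\xi$ are $a_i=e_i+\delta$, $b_i=e_i-\delta$ and $c_{ij}=-e_i-e_j$. The roots outside $\Psi_{\rm ev}$ are $e_i+e_j+e_k\pm\delta$. For every splitting $ij|kl|mn$ of $\{1,\dots,6\}$ into pairs, $a_i,c_{kl},c_{mn},b_j$ are the vertices of an odd cube. They therefore lie in four different classes. In particular, $a_i$ and $b_j$ are in different classes whenever $i\ne j$.

Fix a splitting. Its three elements $c_{ij},c_{kl},c_{mn}$ lie in three different classes. Let $B$ be the fourth class. For each pair $ij$ of the splitting, in either order, one of $a_i,b_j$ lies in $B$ and the other lies in the class of $c_{ij}$.

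Say $a_i\in B$; the other case is symmetric. Then no $b_{i'}$ with $i'\ne i$ is in $B$, so $a_k,a_l,a_m,a_n\in B$. Hence $b_i\notin B$, and so $a_j\in B$. Thus all the $a$'s lie in one class, while the classes of the $b$'s divide $\{1,\dots,6\}$ into the three pairs of the splitting. The partition therefore determines the splitting. But the splitting was arbitrary, which is a contradiction.

{\bf Type A.} The elements of $W\xi$ are the $k$-subsets of $\{1,\dots,n+k\}$. Call a subset \emph{mixed} if it contains numbers of both parities, and let a \emph{matching} be a set of disjoint mixed pairs. The transversals of a matching of size $k$ are the vertices of an odd cube.

For a class $B$ and a matching $\mathfrak m$, let $B_{\mathfrak m}$ be the family of sets $T$, disjoint from $\mathfrak m$, such that $T\cup T'\in B$ for some transversal $T'$ of $\mathfrak m$. Take $|\mathfrak m|=k-2$. The unmatched numbers fall into two parity classes $O$ and $E$, named so that $|O|\ge|E|$. Then $|E|\ge4$ and $|O|\le|E|+1$. Each pair in $O\cup E$ lies in $B_{\mathfrak m}$ for exactly one quarter of the classes $B$, since it is a transversal of some matching of size two in $O\cup E$.

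Let $x$ be the indicator function of $B_{\mathfrak m}$. For distinct $i,i'\in O$ and distinct $j,j'\in E$,
\[
x_{ii'}+x_{jj'}+x_{ij}+x_{i'j'}=1=x_{ii'}+x_{jj'}+x_{ij'}+x_{i'j}.
\]
If $x_{ij}=1$, then $x_{ii'}=x_{jj'}=x_{i'j'}=0$ and $x_{ij'}+x_{i'j}=1$ for all such $i',j'$. So if $B_{\mathfrak m}$ has any mixed pair, its mixed pairs form a \emph{star}: they are all the mixed pairs through one center. In that case $B_{\mathfrak m}$ contains no pair from the parity class opposite to the center.

Each $B_{\mathfrak m}$ thus has at most $|O|$ mixed pairs, while the average over $B$ is $|O||E|/4\ge|O|$. Hence $|E|=4$, and every $B_{\mathfrak m}$ has exactly $|O|$ mixed pairs. If $|O|=5$, all the centers lie in $E$. If $|O|=4$ and $k=2$, the four stars are disjoint, so again all the centers have the same parity. In both cases some pair lies in no $B_{\mathfrak m}$, which is a contradiction.

There remains the case $n-k=4$ with $k\ge3$. Fix $B$ and a matching $\mathfrak m'$ of size $k-3$. This leaves five numbers of each parity. Each of the $25$ extensions $\mathfrak m$ of $\mathfrak m'$ by one pair gives exactly $4$ mixed pairs in $B_{\mathfrak m}$, for a total of $100$. Each of these arises from exactly one mixed triple in $B_{\mathfrak m'}$. A mixed triple accounts for exactly $8$ of them: remove one of its two elements of equal parity, and match it with one of the four available numbers of the other parity. But $8$ does not divide $100$.
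\end{proof}

\section{Factorization}

\subsection{Linear factors}
For arbitrary $\Sigma$, put $D(\mu)=b_\mu(1)$ and
\[
\Psi=\{\beta\in\Phi\mid\ell_\fp(ws_\beta)\equiv\ell_\fp(w)\pmod 2\ \text{ for all }w\in W\}.
\]
The elements of $W$ that preserve the parity of $\ell_\fp$ under right multiplication form a group. So $\Psi$ is stable under its own reflections.

\begin{proposition}\label{prop:factors}
The linear form $\ip{\mu,\beta^\vee}$ divides $D$ if and only if $\beta\in\Psi$, and its square never does. The quotient of $D$ by $\prod_{\beta\in\Psi^+}\ip{\mu,\beta^\vee}$ is $W(\Psi)$-invariant. In the cases of Table~\ref{tab} we have $\Psi=\Psi_{\rm ev}$.
\end{proposition}

\begin{proof}
Up to a positive constant, $D(\mu)=\sum_w\eps(w)\pi(w\mu)$. If $\beta\in\Psi$, then $\eps(ws_\beta)=-\eps(w)$ for all $w$, so $D\circ s_\beta=-D$. This gives divisibility and the invariance of the quotient.

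The Laplacian of $\pi$ is $W_0$-skew of degree less than $|\Phi_0^+|$, so it is zero. Hence $D$ is harmonic. A harmonic polynomial that vanishes on a hyperplane together with its normal derivative is zero. This excludes square factors. Applied to $D+D\circ s_\beta$, it also shows that $D\circ s_\beta=-D$ whenever $\ip{\mu,\beta^\vee}$ divides $D$. In that case, evaluating at $\rho$ gives
\[
\sum_w-\eps(ws_\beta)\,\pi(w\rho)=\sum_w|\pi(w\rho)|.
\]
This forces $-\eps(ws_\beta)=\eps(w)$ for every $w$, so $\beta\in\Psi$.

In Table~\ref{tab}, \eqref{eq:linear} gives $\ell_\fp(ws_\beta)-\ell_\fp(w)=\ip{\rho,\beta^\vee}\ip{w\beta,\xi}$, and $\ip{w\beta,\xi}=1$ for some $w$.
\end{proof}

\begin{proposition}\label{prop:charformula}
In the cases of Table~\ref{tab}, we have on $\fs$
\[
N_\mu(1)=2^r\sum_w\eps(w)\sum_{u\in W(\Psi)}\sgn(u)\,e^{wu\mu},
\]
where $w$ runs over representatives of the double cosets $W_\Gamma wW(\Psi)$ with $w^{-1}\Gamma\cap\Psi=\varnothing$.
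\end{proposition}

\begin{proof}
Here $h_\gamma(w)=\ip{w\rho,\gamma^\vee}$. By \eqref{eq:coset} at $q=-1$, the coset $W_\Gamma w$ contributes $2^r\eps(w)e^{w\mu}$ if $w^{-1}\Gamma\cap\Psi=\varnothing$, and $0$ otherwise. In the first case $w^{-1}W_\Gamma w\cap W(\Psi)=1$. Indeed, the pointwise stabilizer of $w^{-1}\fs$ in $W(\Psi)$ is generated by reflections, and by (G1) it contains none. Finally $\eps(wu)=\sgn(u)\eps(w)$ for $u\in W(\Psi)$.
\end{proof}

In type A the outer sum has $\binom{n-k}{\lfloor(n-k)/2\rfloor}$ terms, each a product of two alternants. For $n-k\le1$ there is one term, which is the product found in \cite{SVW}.

\subsection{Complete factorization}

\begin{proposition}\label{prop:class}
The polynomial $D$ is a constant times a product of coroots exactly in the cases listed in Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:factors}, the condition is $|\Psi^+|=|\Phi_0^+|$. If $\Phi_0=\varnothing$, then $D$ is constant. Assume from now on that $\Phi_0\ne\varnothing$.

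In Table~\ref{tab} we use \eqref{eq:even}. In type A, $\Psi=\Psi_{\rm ev}$ has two blocks whose sizes differ by at most one, so equality holds exactly when $n-k\le1$. In types $B_m$ and $C_m$ we have $|\Psi^+|=\binom m2$. Equality holds for the $C_m$ entry, and for the $B_m$ entry only when $m=2$. In type $D_m$ with $m\ge4$, the number $\binom{m-1}2+\lfloor\frac{m-1}2\rfloor$ is less than both $\binom m2$ and $(m-1)(m-2)$. In type E, $16<20$ and $28<36$. Duality settles the cases in which $\Phi^\vee$ is in the table.

For the remaining cases we use the following observation.

\smallskip
$(*)$ \emph{Let $\alpha$ be simple and let $s_\alpha s_\beta$ have order $3$. If some conjugate of the system $A_2$ generated by $\alpha$ and $\beta$ is disjoint from $\Phi_0$, then $\beta\notin\Psi$.}
\smallskip

To see this, suppose $w(A_2)\cap\Phi_0=\varnothing$. On the coset $w\langle s_\alpha,s_\beta\rangle$, right multiplication by $s_\alpha$ changes $\ell_\fp$ by $\pm1$. If $\beta\in\Psi$, then $(s_\alpha s_\beta)^3=1$ would change the parity of $\ell_\fp$, which is absurd.

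We also use that, in an irreducible root system, all $A_2$ subsystems of a given root length are conjugate.

{\bf Simply laced types.} Outside Table~\ref{tab}, $\Phi_{>0}$ contains two roots and their sum. Every root $\beta$ has a simple root $\alpha$ with $\ip{\beta,\alpha^\vee}=\pm1$. So $\Psi=\varnothing$ by $(*)$.

{\bf Types $B_m$ and $C_m$.} We may assume that $m\ge3$, that $n_1<m$, and that $\Sigma\ne\{1\}$. Then some conjugate of $\xi$ has three distinct coordinates, so $(*)$ excludes all roots $\pm e_i\pm e_j$ from $\Psi$.

Now let $i\ge2$, and take $\sigma$ with $p=\sigma^{-1}(i)$ in the first block. By \eqref{eq:BC}, right multiplication by $s_{e_i}$ changes $\ell_\fp$ by $\pm c_p$. The number of slots after $p$ in its block can be any integer between $\max(0,n_1-i)$ and $\min(n_1-1,m-i)$. This range contains $0$ or two consecutive integers, so $c_p$ can be odd. Hence $\Psi^+$ contains at most the root proportional to $e_1$. Equality would force $|\Phi_0^+|=1$. But then $D$ is a multiple of the sum of all positive coroots of one length, and for $m\ge3$ this sum is not proportional to $e_1$.

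{\bf Type $F_4$.} Every root forms an $A_2$ with some simple root of the same length. The long roots $1120+1222=2342$ avoid $\Phi_0$ unless $\Sigma=\{4\}$. The short roots $0111+1121=1232$ avoid $\Phi_0$ unless $\Sigma=\{1\}$. By $(*)$, $\Psi$ is empty except in these two cases, where it consists of roots of one length. It is then a subsystem of $D_4$, so $|\Psi^+|\in\{0,1,2,3,4,6,12\}$, whereas $|\Phi_0^+|=9$.

{\bf Type $G_2$.} Here $D$ is a multiple of the sum of the three positive coroots of one length. This sum is twice the highest of the three.
\end{proof}

\part{Algebraic Reinterpretation}\label{part2}

\section{Kostant's theorem and the main results}\label{sec:kostant}

\subsection{Setup}
Let $\fp$ be the parabolic with crossed nodes $\Sigma$, and put $\mu=\lambda+\rho$. Kostant's theorem \cite{Ko1} states that
\[
\rH_i(\fn_-;L_\lambda)\cong\bigoplus_{v\in W^\fp,\ \ell(v)=i}L^\fl_{v\mu-\rho}.
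\]
Put $\Delta=e^\rho\prod_{\alpha\in\Phi_0^+}(1-e^{-\alpha})$. By Weyl's character formula, the summand indexed by $v$ has character $\Delta^{-1}\sum_{w\in W_0v}\eps(w)e^{w\mu}$. Its dimension is $\pi(v\mu)/\pi(\rho)$. Therefore
\[
\Delta\sum_i\ch\rH_i(\fn_-;L_\lambda)\,t^i=N_\mu(t),\qquad\sum_i\dim\rH_i(\fn_-;L_\lambda)\,t^i=b_\mu(t).
\]
Dominant integral weights are Zariski dense. Hence $o(\fp)$ is the order of the polynomial $b_\mu(t)$.

\subsection{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Characters of $\fs$ lie in the integral group ring of the lattice of restricted weights, which is a domain. By Proposition~\ref{prop:div}, no root of $\Phi_0$ vanishes on $\fs$, so $\Delta|_\fs\ne0$. The graded character thus has the same order as $N_\mu(t)|_\fs$, namely $r$. Since $(1+t)^r$ is monic, the quotient has integer coefficients. Its value at $t=1$ is $2^{-r}$ times the total character, so that value has nonnegative integer coefficients. This proves divisibility. Taking dimensions shows that $b_\mu(t)$ has order at least $r$, as was used in Proposition~\ref{prop:opt}.

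The blocks are given by Propositions~\ref{prop:blocks} and~\ref{prop:exist}, and the four exceptions by Lemma~\ref{lem:four}. In an obstructed entry of the table, no partition into $2^r$ classes is balanced, by Proposition~\ref{prop:obst}. By Lemma~\ref{lem:cube}, each such partition has two classes whose total dimensions are different polynomials in $\lambda$. There are finitely many partitions, so all of them fail off a hypersurface.

The product formula consists of Propositions~\ref{prop:factors} and~\ref{prop:class}.
\end{proof}

Theorem~\ref{thm:opt} is now Proposition~\ref{prop:opt}.

\begin{proof}[Proof of Corollary~\ref{cor}]
In the coordinates $u_j=\ip{\mu,\alpha_j^\vee}$, the polynomial $D$ has nonnegative coefficients, since each $\pi(v\mu)$ with $v\in W^\fp$ is a product of positive coroots. Choose $i$ with $\ip{\lambda,\alpha_i^\vee}\ge1$. Let $f(u)$ be obtained from $D$ by setting $u_i=u$ and all other coordinates equal to $1$. Then $D(\lambda+\rho)\ge f(2)$, and $f(1)=\dim\bigwedge^\bullet\fn_-=2^{\dim\fn}$.

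If $j$ is adjacent to $i$, then $\alpha_i^\vee+\alpha_j^\vee$ is a coroot of height $2$. By Proposition~\ref{prop:factors}, $u_i+u_j$ divides $D$, so $f(-1)=0$. The even and odd parts of $f$ therefore both take the value $f(1)/2$ at $u=1$. Passing to $u=2$ does not decrease the even part and at least doubles the odd part. Hence $f(2)\ge\frac32f(1)$.
\end{proof}

The corollary has no analogue for all nilradicals: for a Borel subalgebra the total dimension is $|W|$ for every $\lambda$.

\section{Examples}

\begin{example}
Take $\fg=\mathfrak{sp}_6$, $\fl=\fgl_3$ and the standard representation, so $r=2$. The Betti polynomial is
\[
3+15t+27t^2+30t^3+27t^4+15t^5+3t^6=3(1+t)^2(1+3t+2t^2+3t^3+t^4),
\]
which has order exactly $2$. The eight summands form four blocks, of dimensions $3+27$, $15+15$, $15+15$ and $27+3$. The theorem of \cite{SVW} gives one factor $1+t$ and two blocks.
\end{example}

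\begin{example}
Take $\fg=\fso_8$ and $\fl=\fgl_4$. The two half-spin representations have Betti numbers $(1,20,64,90,64,20,1)$ and $(4,20,36,40,36,20,4)$, as computed in \cite{SVW}. The general results of that paper apply only to their direct sum. By Theorem~\ref{thm:main}, each one separately has Betti polynomial divisible by $(1+t)^2$ and splits into four equal blocks, of dimension $65$ and $40$ respectively.
\end{example}

\begin{example}
For the abelian nilradical of $E_7$, the $56$ summands form eight blocks of seven summands each. The total dimension is a product of $28$ coroots and a polynomial of degree $8$. For $E_6$ there are in general no four equal blocks, but the total dimension is always divisible by $4$. No higher power of $2$ works, since Zhou \cite{Zh} finds the total $435204=4\cdot108801$ at $\lambda=\omega_1$.
\end{example}

\end{document}
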